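\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A universal extremal function]
{The John-Nirenberg inequality with a universal extremal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\|\cdot\|_*$ be the classical, $L^1$-based $BMO$ norm on an interval. We construct an explicit function
$\Phi$ with mean zero and $\|\Phi\|_*=1$ such that
$$
\frac{1}{|I_0|}\int_{I_0}\Psi(f-f_{I_0})\,dx\le \int_0^1\Psi(\|f\|_*\Phi)\,dt
$$
for all $f\in BMO(I_0)$ and all convex $\Psi$. This contains the John-Nirenberg inequality with the constants of
Korenovskii and Lerner, and it gives the best constants in the exponential and $L^p$ forms of that inequality.
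We also determine the largest possible measure of the set $\{|f-f_{I_0}|\ge\alpha\}$ for every $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $f$ is a real-valued integrable function on a bounded interval $I_0$. Its mean, its mean oscillation
over an interval $I\subset I_0$, and its $BMO(I_0)$ norm are
$$
f_I=\frac{1}{|I|}\int_If,\qquad \Omega(f;I)=\frac{1}{|I|}\int_I|f-f_I|,\qquad \|f\|_*=\sup_{I\subset I_0}\Omega(f;I).
$$
John and Nirenberg \cite{JN} proved that, with absolute constants $C_1,C_2>0$,
\begin{equation}\label{jn}
|\{x\in I_0:|f(x)-f_{I_0}|>\alpha\}|\le C_1|I_0|\exp\Big(-\frac{C_2\alpha}{\|f\|_*}\Big)\quad(\alpha>0).
\end{equation}
The largest admissible $C_2$ is $2/e$ (Korenovskii \cite{K1}), and for this $C_2$ the smallest admissible $C_1$ is
$\frac12e^{4/e}$ (Lerner \cite{L}).

Sharpness is lost when (\ref{jn}) is integrated in $\alpha$. Thus these results do not identify the best constants in the inequalities
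\begin{equation}\label{exp}
\frac{1}{|I_0|}\int_{I_0}e^{f-f_{I_0}}\,dx\le C(\varepsilon)\qquad(\|f\|_*\le\varepsilon<2/e)
\end{equation}
and
\begin{equation}\label{lp}
\Big(\frac{1}{|I_0|}\int_{I_0}|f-f_{I_0}|^p\,dx\Big)^{1/p}\le K_p\|f\|_*\qquad(1<p<\infty).
\end{equation}
For (\ref{exp}), Slavin \cite[Theorem 1.1]{S} obtained the bounds
$$
\frac{e^{-e\varepsilon/2}}{1-e\varepsilon/2}\le C(\varepsilon)\le k^{-1}(\varepsilon)\le\frac{1}{1-e\varepsilon/2},
$$
where $k$ is a certain implicitly defined function, and left the exact value open. To our knowledge, neither
$C(\varepsilon)$ nor $K_p$ has been found since.

We show that all such problems have one and the same extremal function. Set $H(0)=0$ and
$$
H(t)=\min_{n\ge1}\,nt^{1-1/n}\qquad(t>0),
$$
where, as everywhere below, $n$ is an integer. The function $H$ is continuous, concave and non-decreasing. The $n$-th term
of the minimum is at most the next one exactly when $t\ge t_n$, where
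$$
t_n=\Big(\frac{n}{n+1}\Big)^{n(n+1)},\qquad \frac14=t_1>t_2>\dots\to0.
$$
Hence $H=1$ on $[1/4,\infty)$, and the derivative of $H$ is
$$
h(t)=\sum_{n=2}^\infty (n-1)t^{-1/n}\chi_{(t_n,t_{n-1}]}(t).
$$
We define
$$
\Phi(t)=\frac{h(t)-h(1-t)}{2}\qquad(0<t<1).
$$

\begin{theorem}\label{mr}
Let $\|f\|_*\le1$ and $\delta=\Omega(f;I_0)$. Then for every convex $\Psi:{\mathbb R}\to{\mathbb R}$ with $\Psi(0)=0$,
\begin{equation}\label{conv}
\frac{1}{|I_0|}\int_{I_0}\Psi(f-f_{I_0})\,dx\le\delta\int_0^1\Psi(\Phi)\,dt.
\end{equation}
For each $\delta\in(0,1]$ there is a function $f$ with $\|f\|_*=1$ and $\Omega(f;I_0)=\delta$ that gives equality in
(\ref{conv}) for all $\Psi$ at once. If $\delta=1$ and $I_0=(0,1)$, one can take $f=\Phi$.
\end{theorem}

By Jensen's inequality, both integrals in (\ref{conv}) lie in $[0,\infty]$. So $\delta$ may be replaced by $1$, and
then the condition $\Psi(0)=0$ is not needed. In particular, we obtain the constants asked for above.

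\begin{corollary}\label{const}
The best constants in (\ref{exp}) and (\ref{lp}) are attained, and they are given by
\begin{align*}
C(\varepsilon)&=\frac12+2\sum_{n=2}^\infty\int_{t_n}^{t_{n-1}}\cosh\Big(\frac{\varepsilon(n-1)}{2t^{1/n}}\Big)\,dt,\\
K_p^p&=2^{1-p}\sum_{n=2}^\infty(n-1)^p\int_{t_n}^{t_{n-1}}t^{-p/n}\,dt.
\end{align*}
If $e^{f-f_{I_0}}$ in (\ref{exp}) is replaced by $e^{|f-f_{I_0}|}$, the first formula holds with $\exp$ in place of $\cosh$.
\end{corollary}

For example, the best constant in the estimate of the $L^2$-based $BMO$ norm by $\|f\|_*$ is $K_2\approx1.681$.

Our second theorem replaces the exponential in (\ref{jn}) by the exact bound. Set
$$
\varphi(\alpha)=2\min_{n\ge1}\Big(\frac{n}{2\alpha}\Big)^n\qquad(\alpha>0).
$$

\begin{theorem}\label{distr}
Let $\|f\|_*\le1$ and $\delta=\Omega(f;I_0)$. Then
\begin{equation}\label{weak}
|\{x\in I_0:|f(x)-f_{I_0}|\ge\alpha\}|\le\min\big(1,\delta\varphi(\alpha)\big)|I_0|\qquad(\alpha>0).
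\end{equation}
For every $\alpha>0$ and every $\delta\in(0,1]$, equality holds for some such $f$.
\end{theorem}

With $1$ in place of $\delta$, the upper bound (\ref{weak}) is implicit in the proof in \cite{L}, and the example given there shows that it is
attained at $\alpha=2$. What is new in Theorem \ref{distr} is the factor $\delta$ and the sharpness for all $\alpha$ and $\delta$.

\begin{corollary}\label{c1}
{\rm(i)} If $\alpha\ge\|f\|_*>0$, then
$$
|\{x\in I_0:|f(x)-f_{I_0}|\ge\alpha\}|\le\frac{e^{4/e}}{2}\,\frac{\Omega(f;I_0)}{\|f\|_*}\,|I_0|\exp\Big(-\frac{2\alpha}{e\|f\|_*}\Big).
$$

{\rm(ii)} For each $C_2\in(0,2/e]$, the best $C_1$ in (\ref{jn}) is $\max\big(e^{C_2},\frac12e^{2C_2}\big)$.
\end{corollary}

The main theorem of \cite{L} is the case $C_2=2/e$ of (ii).

The upper estimates come from repeated use of the Riesz sunrise lemma with a free step, an idea that we take from
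\cite{K1,L}. We apply it to the integrals $\int(f-\lambda)_+$ instead of the measures of level sets, and this bounds the
integral of $f-f_{I_0}$ over an arbitrary set in terms of $H$. The main point is that this bound is itself the primitive of a function
of norm one, so that it is attained for sets of all sizes by a single function.

For the $L^2$-based norm, the sharp analogues of (\ref{exp}), (\ref{lp}) and (\ref{weak}) are known. They were obtained with Bellman functions by
Slavin and Vasyunin \cite{SV1,SV2}, Vasyunin and Volberg \cite{VV}, and Dobronravov \cite{D}. In that setting the extremal function
changes from one inequality to another.

\section{Proof of Theorem \ref{mr}}
All our statements are invariant under affine changes of variable, so from now on $I_0=(0,1)$. We write $u_+=\max(u,0)$.
Since $g-g_I$ has mean zero on $I$, the condition $\|g\|_*\le2$ is equivalent to
\begin{equation}\label{half}
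\int_I(g-g_I)_+\le|I|\quad\text{for all intervals }I\subset I_0.
\end{equation}
We need the sunrise lemma in the form given by Klemes \cite{Kl} (see also \cite[Lemma 2.1]{L}).

\begin{lemma}\label{riesz}
If $g\in L^1(I_0)$ and $\lambda\ge g_{I_0}$, then one can find pairwise disjoint intervals $I_j\subset I_0$
(at most countably many, possibly none) such that $g$ has mean $\lambda$ on each $I_j$, and $g\le\lambda$ a.e. outside their union.
\end{lemma}

It leads to the following estimate.

\begin{theorem}\label{sets}
Let $\|g\|_*\le2$, $g_{I_0}=0$ and $\delta=\int_{I_0}g_+>0$. Then
\begin{equation}\label{iter}
\int_{I_0}(g-kr)_+\le\delta r^{-k}\qquad(r>0,\ k=0,1,2,\dots),
\end{equation}
and for every measurable $E\subset I_0$,
\begin{equation}\label{set}
\int_Eg\le\delta H(|E|/\delta).
\end{equation}
\end{theorem}

\begin{proof}
Put $D(\lambda)=\int_{I_0}(g-\lambda)_+$. Let $0\le\mu<\lambda$, and let $I_j$ be the intervals of Lemma \ref{riesz} at the level $\lambda$.
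By (\ref{half}),
$$
D(\lambda)=\sum_j\int_{I_j}(g-g_{I_j})_+\le\sum_j|I_j|=\frac{1}{\lambda-\mu}\sum_j\int_{I_j}(g-\mu)\le\frac{D(\mu)}{\lambda-\mu}.
$$
Since $D(0)=\delta$, (\ref{iter}) follows by induction on $k$.

In (\ref{set}) we may assume that $t=|E|>0$. Given $n\ge1$, take $r=(\delta/t)^{1/n}$. Then $\delta r^{1-n}=rt$, and (\ref{iter}) gives
$$
\int_Eg\le(n-1)rt+D\big((n-1)r\big)\le nrt=\delta n(t/\delta)^{1-1/n}.
$$
It remains to minimize over $n$.
\end{proof}

The norms of the extremal functions will be estimated with the next lemma. It rests on a known fact (see \cite{Kl,K2}): the mean
oscillation of a monotone function does not decrease when the interval is enlarged without changing the mean. We give a full proof.

\begin{lemma}\label{crit}
Let $G$ be continuous and concave on $[0,1]$, with $G(0)=0$ and $G(1-t)=G(t)$. If
\begin{equation}\label{chord}
G(c)-\frac cb\,G(b)\le b\qquad(0<c<b\le1),
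\end{equation}
then $\|G'\|_*\le2$.
\end{lemma}

\begin{proof}
We check (\ref{half}) for $g=G'$ and $I=(p,q)$. As $g(1-t)=-g(t)$ a.e., we may assume that $m=g_I\ge0$.
The function $U(t)=G(t)-mt$ is concave, vanishes at $0$, and takes the same value $y$ at $p$ and $q$.
Concavity gives $y\ge(p/q)y$, so $y\ge0$. Since $U(1)=-m\le0$, there is $b\in[q,1]$ with $U(b)=0$, that is, $m=G(b)/b$.

Let $M=U(c)$ be the maximum of $U$ on $[p,q]$. Then
$$
\int_I(g-m)_+=\int_I(U')_+=M-y.
$$
If $M=y$, there is nothing to prove. Otherwise $M>0$ and $p<c<q$, and (\ref{chord}) says that $M\le b$.
By the concavity of $U$ on $[0,c]$ and on $[c,b]$,
$$
y=U(p)\ge\frac pc\,M,\qquad y=U(q)\ge\frac{b-q}{b-c}\,M.
$$
Hence $p+(b-q)\le by/M$, and so
$$
|I|=q-p\ge\frac bM(M-y)\ge M-y.\qedhere
$$
\end{proof}

For $0<\delta\le1$ and $2\delta\le\lambda\le\infty$, define
\begin{equation}\label{family}
A(t)=\min\big(\lambda t,\,\delta H(t/\delta)\big),\qquad G(t)=A\big(\min(t,1-t)\big),
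\end{equation}
and set $f_{\delta,\lambda}=\frac12G'$. If $\lambda=\infty$, the term $\lambda t$ is omitted.

\begin{lemma}\label{ext}
The function $f=f_{\delta,\lambda}$ satisfies $f_{I_0}=0$, $\Omega(f;I_0)=\delta$ and $\|f\|_*\le1$.
\end{lemma}

\begin{proof}
The function $A$ is continuous, concave and non-decreasing. It first reaches its maximal value $\delta$ at the point
$$
\tau=\max(\delta/4,\delta/\lambda)\le1/2.
$$
Therefore $G$ is continuous and concave, $G(0)=G(1)=0$, $\max G=\delta$, and $G=A$ on $[0,1-\tau]$. This gives $f_{I_0}=0$ and
$\Omega(f;I_0)=\frac12\int_0^1|G'|=\delta$. By Lemma \ref{crit}, it remains to verify (\ref{chord}).

Suppose first that $b\le1-\tau$. For $0<t\le b$ we have $G(t)/t=\min(\lambda,u(t))$, where
$$
u(t)=\min_{n\ge1}\,n(\delta/t)^{1/n}.
$$
The inequality between the arithmetic and geometric means of $n+1$ numbers yields
$$
n\Big(\frac\delta b\Big)^{1/n}+\frac bc\ge(n+1)\Big(\frac\delta c\Big)^{1/(n+1)}\ge u(c)
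$$
for every $n\ge1$. Thus $u(c)\le u(b)+b/c$. Truncating $u$ at the height $\lambda$ preserves this inequality, so
$G(c)/c\le G(b)/b+b/c$. This is (\ref{chord}).

Suppose now that $b>1-\tau$, and put $m=G(b)/b$. Since $b>1/2$ and $A$ is concave on $[0,\tau]$,
\begin{equation}\label{slope}
2\delta\ge m\ge G(b)=A(1-b)\ge\frac{\delta(1-b)}{\tau}.
\end{equation}
The function $h$ is non-increasing and $h(1/4)=2$. Hence $G'\ge\min(\lambda,2)\ge2\delta\ge m$ a.e. on $(0,\tau)$, and so
$G(c)-mc\le G(\tau)-m\tau$ for $c\le\tau$. The same inequality holds for $c>\tau$, because $G(c)\le G(\tau)$ and $m\ge0$.
Using (\ref{slope}) again, we get
$$
G(c)-mc\le\delta-m\tau\le\delta b\le b,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
We begin with the cases of equality. Take
$$
f(t)=f_{\delta,\infty}(t)=\frac12\Big(h\Big(\frac t\delta\Big)-h\Big(\frac{1-t}{\delta}\Big)\Big),
$$
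which is $\Phi$ when $\delta=1$. By Lemma \ref{ext}, $f_{I_0}=0$, $\Omega(f;I_0)=\delta$ and $\|f\|_*\le1$. On the interval
$J=(0,\delta/2)$ the mean of $f$ is $1$. Moreover, $f\ge1$ on the left half of $J$ and $f=0$ on the right half. Hence $\Omega(f;J)=1$, and
$\|f\|_*=1$. Finally, since $\Psi(0)=0$,
$$
\int_0^1\Psi(f)=\delta\int_0^{1/4}\big(\Psi(h/2)+\Psi(-h/2)\big)=\delta\int_0^1\Psi(\Phi).
$$

We turn to (\ref{conv}) for a general $f$. We may assume that $f_{I_0}=0$ and $\delta>0$. Then $g=2f$ satisfies the hypotheses of
Theorem \ref{sets} with the same $\delta$. Let $\beta\ge0$ and $E=\{f>\beta\}$. By (\ref{set}),
\begin{align*}
\int_0^1(f-\beta)_+&\le\frac\delta2H(|E|/\delta)-\beta|E|=\delta\int_0^{|E|/\delta}(h/2-\beta)\\
&\le\delta\int_0^{1/4}(h/2-\beta)_+=\delta\int_0^1(\Phi-\beta)_+.
\end{align*}
The same estimate applies to $-f$, and $-\Phi$ has the same distribution as $\Phi$. Thus (\ref{conv}) holds for the
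functions $\Psi(s)=(\pm s-\beta)_+$ with $\beta\ge0$.

Now let $\Psi$ be any convex function with $\Psi(0)=0$. Since $f$ and $\Phi$ have mean zero, subtracting from $\Psi$ a supporting line at the
origin changes neither side of (\ref{conv}). So we may assume that $\Psi\ge0$. In this case
$$
\Psi(s)=\int_{[0,\infty)}(s-\beta)_+\,d\nu_1(\beta)+\int_{[0,\infty)}(-s-\beta)_+\,d\nu_2(\beta),
$$
where $\nu_1,\nu_2$ are the non-negative measures whose distribution functions on $[0,\infty)$ are the right derivatives of $\Psi(s)$ and
$\Psi(-s)$. Tonelli's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{const}]
By Theorem \ref{mr}, for any convex $\Psi$ the maximum of $\int_0^1\Psi(f-f_{I_0})$ over all $f$ with $\|f\|_*\le1$ is attained at $\Phi$, and it equals
$$
\frac12\Psi(0)+\int_0^{1/4}\big(\Psi(h/2)+\Psi(-h/2)\big).
$$
Take $\Psi(s)=e^{\varepsilon s}$, $|s|^p$ and $e^{\varepsilon|s|}$, and insert the formula for $h$.
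\end{proof}

\section{Proof of Theorem \ref{distr}}

\begin{proof}[Proof of Theorem \ref{distr}]
Again we start with the examples. Let $\alpha\ge\delta$, and take $f=f_{\delta,\lambda}$ with $\lambda=2\alpha$. This function is admissible by Lemma \ref{ext}.
For $t>0$, the inequality $\lambda t\le\delta H(t/\delta)$ means that $\lambda\le n(\delta/t)^{1/n}$ for all $n$, that is,
$$
t\le\sigma:=\delta\min_{n\ge1}(n/\lambda)^n=\delta\varphi(\alpha)/2.
$$
Note that $\sigma\le\delta/\lambda\le1/2$. By (\ref{family}), $f=\alpha$ on $(0,\sigma)$ and $f=-\alpha$ on $(1-\sigma,1)$.
Hence the left-hand side of (\ref{weak}) is at least $\delta\varphi(\alpha)$.

If $\alpha<\delta$, take $f=\delta(\chi_{(0,1/2)}-\chi_{(1/2,1)})$. Then $\|f\|_*=\Omega(f;I_0)=\delta$, and the left-hand side of (\ref{weak}) equals $1$.

It remains to prove (\ref{weak}), which we deduce from Theorem \ref{mr}. Fix $n\ge1$, and put $r=2\alpha/n$ and $\beta=(n-1)r/2$, so that
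$\alpha-\beta=r/2$. By the symmetry of $\Phi$ and by (\ref{iter}) for $g=2\Phi$,
$$
\int_0^1(|\Phi|-\beta)_+=\int_0^1\big(2\Phi-(n-1)r\big)_+\le r^{1-n}.
$$
Chebyshev's inequality and (\ref{conv}) with $\Psi(s)=(|s|-\beta)_+$ now give
$$
|\{|f-f_{I_0}|\ge\alpha\}|\le\frac2r\int_0^1(|f-f_{I_0}|-\beta)_+\le2\delta r^{-n}=2\delta\Big(\frac{n}{2\alpha}\Big)^n.
$$
Minimizing over $n$, we obtain (\ref{weak}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Part (i) follows from (\ref{weak}), applied to $f/\|f\|_*$, and from the estimate
\begin{equation}\label{phi}
\varphi(\alpha)\le\frac12e^{4/e}e^{-2\alpha/e}\qquad(\alpha\ge1).
\end{equation}
This estimate is essentially contained in \cite{L}; here is a short verification. Put $\xi=2\alpha/e$ and
$w_n(\xi)=\xi-n+n\log(n/\xi)$, so that $(n/2\alpha)^n=e^{w_n(\xi)-\xi}$. We have to show that
$$
\min_{n\ge1}w_n(\xi)\le\kappa:=4/e-\log4=0.0852\dots\qquad(\xi\ge2/e).
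$$
On $[2/e,4/e]$ the function $w_1$ is convex, with the values $\kappa/2$ and $\kappa$ at the endpoints. On $[4/e,2]$ the function $w_2$ decreases,
and $w_2(4/e)=\kappa$. If $\xi\ge2$, let $n$ be an integer nearest to $\xi$. Then
$$
w_n(\xi)=\int_\xi^n\frac{n-s}{s}\,ds\le\frac{(n-\xi)^2}{2\min(n,\xi)}\le\frac1{16}<\kappa.
$$
This proves (\ref{phi}).

For (ii), note that by continuity in $\alpha$, the best constant in (\ref{jn}) does not change if ``$>\alpha$'' is replaced by ``$\ge\alpha$''.
Hence, by Theorem \ref{distr},
$$
C_1=\sup_{\alpha>0}\,\min\big(1,\varphi(\alpha)\big)e^{C_2\alpha}.
$$
Since $n^n\ge4^{n-1}$ for all $n\ge1$, we have $\varphi(\alpha)=1/\alpha$ for $\alpha\le2$. The function $e^{C_2\alpha}/\alpha$ is convex,
so the supremum over $(0,2]$ is attained at $\alpha=1$ or $\alpha=2$, and it equals $\max(e^{C_2},\frac12e^{2C_2})$.
For $\alpha\ge2$, (\ref{phi}) gives
$$
\varphi(\alpha)e^{C_2\alpha}\le\frac12e^{2C_2}e^{(C_2-2/e)(\alpha-2)}\le\frac12e^{2C_2}.\qedhere
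$$
\end{proof}

\begin{remark}
Korenovskii, Lerner and Stokolos \cite{KLS} proved that Lemma \ref{riesz} holds in ${\mathbb R}^d$ when $I_0$ and the $I_j$ are rectangles with
sides parallel to the axes. Our upper estimates use no other property of intervals. Also, a function of $x_1$ alone has the same mean oscillation over a
rectangle as over its first side. Therefore Theorems \ref{mr} and \ref{distr} and their corollaries hold in every dimension, with the same sharp constants,
if $\|f\|_*$ is defined as the supremum over all such rectangles in $I_0$.
\end{remark}

\end{document}
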